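\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\tA}{\tilde A}

\begin{document}
\title{Monotonicity in the dimension for Gaussian matrix norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be an $n\times n$ real or complex Ginibre matrix, or a GOE or GUE matrix, with off-diagonal entries of variance one. We prove that $\E\|X_n\|/\sqrt n$ is strictly increasing over all $n\ge1$. This answers, for the mean, a question of Davidson and Szarek. The increments are at least $cn^{-5/3}$, and this exponent is optimal. The proof passes continuously from dimension $n$ to dimension $n-1$ and rests on an exact identity for the extreme eigenvalues along the way.
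\end{abstract}
\maketitle

\section{Introduction and main results}

The operator norm of a Gaussian matrix is a basic quantity in random matrix theory, in the local theory of Banach spaces and in numerical analysis. After division by $\sqrt n$ it converges to $2$, and its fluctuations are described by the Tracy--Widom laws \cite{TW,Joh}. Applications often require statements that hold in every dimension. The model result is the bound $2\sqrt n$ on the expected norm of a real Gaussian matrix, which follows from the Slepian--Gordon lemma.

It is natural to ask whether the limit is approached monotonically. As far as we know, this question goes back to the survey of Davidson and Szarek \cite[Section IIc]{DS}. In this paper we prove that the expected norm increases with the dimension, for the four classical ensembles and for every $n$.

\subsection{The Gaussian ensembles}
We work over $\mathbb R$ or $\mathbb C$, and set $\theta=1/2$ in the real case and $\theta=1$ in the complex case. Let $Y_{n,m}$ be an $n\times m$ matrix of independent standard Gaussian variables, normalized by $\E|Y_{ij}|^2=1$. The \emph{Ginibre matrix} and the \emph{GOE or GUE matrix} are
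\[
Y_n\coloneqq Y_{n,n},\qquad H_n\coloneqq (Y_n+Y_n^*)/\sqrt2 .
\]
Their densities are proportional to $\exp(-\theta\tr YY^*)$ and $\exp(-\theta\tr H^2/2)$. We write $X_n$ for a matrix from any one of these four ensembles, and put
\[
m_n\coloneqq\E\|X_n\|,\qquad M_n\coloneqq\E\|X_n\|^2 .
\]

\subsection{The edge scaling}
We first review what is known. The Slepian--Gordon lemma bounds both $\E\|Y_n\|$ and $\E\lambda_{\max}(H_n)$ by $2\sqrt n$ in the real case \cite{DS}. The tail estimates of Ledoux and Rider \cite{LR} give
\begin{equation}\label{eq:LR}
m_n\ge 2\sqrt n-Cn^{-1/6}.
\end{equation}
For complex $Y_n$, the variable $\|Y_n\|^2$ has the law of a last passage time \cite{Joh}. Superadditivity then compares $M_n/n$ with $M_{kn}/(kn)$, but it does not compare consecutive dimensions. Finite-size expansions of the edge laws are studied in \cite{Bor}, and they concern large $n$. The analogous monotonicity problem for the trace norm was posed by Bandeira, Kennedy and Singer \cite{BKS}; see \cite{AP} for recent work. The trace norm is a linear statistic of the singular values, so its mean is an integral of the one-point function. This is not true of the operator norm.

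The difficulty is one of precision. We must show that $m_n-m_{n-1}$ exceeds $m_n(1-\sqrt{1-1/n})$. Both quantities are close to $n^{-1/2}$, and their difference is expected to have order $n^{-7/6}$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X_n$ be a real Ginibre, complex Ginibre, GOE or GUE matrix.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\E\|X_n\|/\sqrt n$, $n\ge1$, is strictly increasing. Moreover, there is an absolute constant $c>0$ such that
\[
\frac{\E\|X_n\|}{\sqrt n}-\frac{\E\|X_{n-1}\|}{\sqrt{n-1}}\ge c\,n^{-5/3}\qquad(n\ge2).
\]
\item Let $n_0=4$ for the GOE and $n_0=2$ for the other three ensembles. The sequence
\[
n^{-1/3}\big(4(n-1)-\E\|X_n\|^2\big),\qquad n\ge n_0,
\]
is positive and nondecreasing.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $m_n/\sqrt n\to2$, part (i) gives $\E\|X_n\|<2\sqrt n$ in every dimension. This includes the two-sided norm of $H_n$, to which Slepian's lemma does not directly apply. By \eqref{eq:LR}, the exponent $5/3$ cannot be lowered.
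\end{remark}

\begin{remark}
One can ask the same question about the median of $\|X_n\|/\sqrt n$. We do not settle that version.
\end{remark}

\subsection{The proof strategies}
We remove a row continuously. For $Y_n$ we shrink the first row to zero, and for $H_n$ we send the first diagonal entry to infinity. In both cases the deformed law is an exponential tilt of an invariant law. The tilt involves only the eigenvalues and the squared first coordinates of the eigenvectors, and the latter have a Dirichlet law. One integration by parts in these coordinates gives an exact identity for the speed of the extreme eigenvalue. We apply Jensen's inequality to this identity in both directions. This yields an upper bound for $M_n-M_{n-1}$, which proves (ii), and a lower bound for $m_n-m_{n-1}$, which together with (ii) proves (i).

The norm of $H_n$ involves both ends of the spectrum, and the identity then has an extra term, supported where the two ends tie. We bound this term by a deterministic inequality, using also that the trace is independent of the traceless part.

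The Dirichlet description of rank one perturbations is classical; see the review \cite{For}. For a single edge, our identity for $H_n$ is the weak form of
\[
F_s=\theta^{-1}xF_{xx}+(x^2+sx+n)F_x,\qquad F(s,x)=\mathbb P\big(\lambda_{\max}(H_n-xe_1e_1^*)\le s\big).
\]
This is a finite-size counterpart of the equation of Bloemendal and Vir\'ag \cite{BV} for the spiked soft edge. Related Fokker--Planck equations appear in the work of Rumanov \cite{Rum}. We derive all the identities that we use.

\subsection*{Outline}
Section~\ref{sec:pre} contains the integration by parts formula and an elementary integral. We estimate the increments for Ginibre matrices in Section~\ref{sec:Y} and for Hermitian matrices in Section~\ref{sec:H}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Explicit integrals are collected in Appendix~\ref{sec:app}.

\subsection*{Notation}
We write $P=e_1e_1^*$ for the projection on the first coordinate. The \emph{weight} of a simple eigenvalue with unit eigenvector $\xi$ is $|\xi_1|^2$. For $s\ge0$ and $k>0$, we set
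\[
\tau(s,k)\coloneqq\int_0^\infty\frac{dx}{x^2+sx+k}.
\]

\section{Preliminaries}\label{sec:pre}
In Section~\ref{sec:dir} we record the integration by parts formula behind both identities. Section~\ref{sec:tau} lists the properties of $\tau$ that we need.

\subsection{Spectral Weights}\label{sec:dir}
Let $K$ be a random self-adjoint $n\times n$ matrix, $n\ge2$, with simple eigenvalues $\lambda_1>\dots>\lambda_n$ and weights $\omega_1,\dots,\omega_n$. Then $K_{11}=\sum_j\omega_j\lambda_j$. Let $V$ be the vector field $\omega_1(1-\omega_1)\,\partial/\partial\omega_1$, taken with the eigenvalues and the ratios of $\omega_2,\dots,\omega_n$ held fixed. Thus
\begin{equation}\label{eq:V}
V\omega_j=\omega_1(\delta_{1j}-\omega_j).
\end{equation}

\begin{lemma}\label{lem:stein}
Suppose that the law of $K$ has density proportional to $e^{-\theta\gamma K_{11}}$ with respect to a law invariant under orthogonal (respectively unitary) conjugation. Let $f$ be a function of the eigenvalues and the weights that is bounded and $C^1$ in the weights. Then, provided all terms are integrable,
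\begin{equation}\label{eq:stein}
\E f=\E\big[\omega_1f\cdot\big(n+\gamma(\lambda_1-K_{11})\big)\big]-\theta^{-1}\E[Vf].
\end{equation}
\end{lemma}

\begin{proof}
Under the invariant law, the weights are Dirichlet$(\theta,\dots,\theta)$ and independent of the eigenvalues. So $\omega_1$ has density proportional to $\omega^{\theta-1}(1-\omega)^{(n-1)\theta-1}$, and it is independent of the variables that $V$ holds fixed. Integration by parts gives $\E[Vg]=-\theta\E[(1-n\omega_1)g]$ under this law. Take $g=fe^{-\theta\gamma K_{11}}$ and note that $VK_{11}=\omega_1(\lambda_1-K_{11})$.
\end{proof}

\subsection{The Integral $\tau$}\label{sec:tau}
The function $\tau$ is convex and decreasing in $s$. The substitution $x=s\nu$ gives
\begin{equation}\label{eq:h}
s\,\tau(s,k)=h(s^2/k),\qquad h(z)\coloneqq\int_0^\infty\frac{z\,d\nu}{1+z\nu(1+\nu)}.
\end{equation}
The function $h$ is increasing and concave, with $h(4)=2$ and $h'(4)=1/6$. Hence
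\begin{equation}\label{eq:htan}
h(z)\le 2+(z-4)/6.
\end{equation}
For $p>0$ and $\varepsilon\ge0$, write $x^2+(2p+\varepsilon)x+p^2+1=(x+p)^2+\varepsilon x+1$. Jensen's inequality for the probability measure $p(x+p)^{-2}dx$ then gives
\begin{equation}\label{eq:taulow}
\tau(2p+\varepsilon,p^2+1)\ge\frac{p}{p^2+1/3+\varepsilon p/6}.
\end{equation}

\section{Ginibre Matrices}\label{sec:Y}
The goal of this section is the following pair of estimates. We derive the basic identity in Section~\ref{sec:Y1}, and use it with two different test functions in Sections~\ref{sec:Y2} and~\ref{sec:Y3}.

\begin{proposition}\label{prop:Y}
Let $X_n=Y_n$ and $n\ge3$. Then
\begin{align}
m_n-m_{n-1}&\ge\tau\big(m_n+2(2n-9/2)^{-1/2},\,n\big),\label{eq:Ylow}\\
M_n-M_{n-1}&\le2h\big(M_n/(n-1)\big).\label{eq:Yup}
\end{align}
\end{proposition}

\subsection{Removing a Row}\label{sec:Y1}
We pass from $Y_n$ to $Y_{n-1}$ in two steps. We first remove a row of $Y_{n,n}$. We then transpose the result and remove a row of $Y_{n,n-1}$. So fix $m\in\{n,n-1\}$.

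For $\nu\ge0$, let $Y^\nu$ be $Y_{n,m}$ with its first row multiplied by $(1+\nu)^{-1/2}$. Let $\lambda=\lambda(\nu)$ be the largest eigenvalue of $K=Y^\nu(Y^\nu)^*$, let $\omega$ be its weight, and put $s=\sqrt\lambda$. First order perturbation theory gives
\begin{equation}\label{eq:speed}
\lambda'(\nu)=-\lambda\omega/(1+\nu).
\end{equation}
Thus $s(\nu)$ decreases from $\|Y_{n,m}\|$ to the norm of an $(n-1)\times m$ Gaussian matrix. Define
\[
a\coloneqq\nu(1+\nu),\qquad \ell\coloneqq n-m+\theta^{-1},\qquad \mathcal L\chi\coloneqq(\lambda a+n+\ell\nu)\chi-\theta^{-1}\partial_\nu(a\chi),
\]
where $\partial_\nu$ is the partial derivative at fixed $\lambda$.

\begin{lemma}\label{lem:idY}
Let $\chi(\lambda,\nu)$ be $C^1$ on $(0,\infty)^2$. Suppose that $\chi$ and $\partial_\nu\chi$ are bounded by a polynomial in $\lambda$, locally uniformly in $\nu$. Then, for $\nu>0$,
\begin{equation}\label{eq:idY}
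\E\chi=\E\Big[\frac{-\lambda'}{\lambda}\,\mathcal L\chi\Big]+\frac1\theta\frac{d}{d\nu}\big(\nu\,\E[\omega\chi]\big).
\end{equation}
\end{lemma}

\begin{proof}
The law of $Y^\nu$ has density $(1+\nu)^{\theta m}e^{-\theta\nu K_{11}}$ with respect to that of $Y^0$. Since $V\chi=0$, Lemma~\ref{lem:stein} gives
\[
\E\chi=\E[\omega\chi\cdot(n+\nu\lambda-\nu K_{11})].
\]
Differentiating the density gives
\[
\frac{d}{d\nu}\E[\omega\chi]=\E[\omega\,\partial_\nu\chi]+\theta\,\E\Big[\omega\chi\cdot\Big(\frac m{1+\nu}-K_{11}\Big)\Big].
\]
Eliminating $\E[\omega\chi K_{11}]$, we get
\[
\E\chi=\E\Big[\omega\Big(\Big(n+\nu\lambda-\frac{m\nu}{1+\nu}\Big)\chi-\frac1\theta\partial_\nu(\nu\chi)\Big)\Big]+\frac1\theta\frac{d}{d\nu}\big(\nu\,\E[\omega\chi]\big).
\]
The factor multiplying $\omega$ equals $\mathcal L\chi/(1+\nu)$. Now use \eqref{eq:speed}.
\end{proof}

\subsection{Lower Bound}\label{sec:Y2}
\begin{proof}[Proof of \eqref{eq:Ylow}]
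Put $\ell'=\ell-1/2>0$ and $B=\lambda a+n+\ell'\nu$, and take $\chi=s/B$. We have
\[
\partial_\nu(a/B)=\big(n(1+2\nu)+\ell'\nu^2\big)/B^2\ge0,
\]
so $\mathcal L\chi\le s\,(1+\nu/(2B))$. The quantity $\nu\chi$ is bounded by $1/(2\sqrt n)$ and tends to zero as $\nu\to0$ and as $\nu\to\infty$. Hence the last term of \eqref{eq:idY} integrates to zero over $(0,\infty)$. Using $\lambda'/\lambda=2s'/s$ and rearranging, we obtain
\[
\E\int_0^\infty\frac{s+\nu s'}{B}\,d\nu\le2\,\E[s(0)-s(\infty)].
\]

By \eqref{eq:speed}, the variable $x=\nu s(\nu)$ increases from $0$ to $\infty$. In this variable $dx=(s+\nu s')\,d\nu$ and $B=x^2+(s+\ell'/s)x+n$. Also $s+\ell'/s\le s(0)+\ell'/s(\infty)$. Put $e=\E[\|Y_{n-1}\|^{-1}]$. In both steps $\E s(0)\le m_n$ and $\E[1/s(\infty)]\le e$, so Jensen's inequality gives
\[
2\,\E[s(0)-s(\infty)]\ge\tau(m_n+\ell'e,n).
\]
The two values of $\ell'$ are $\theta^{-1}\mp1/2$, and their average is at most $2$. Adding the two steps and using convexity once more, we get $m_n-m_{n-1}\ge\tau(m_n+2e,n)$.

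It remains to bound $e$. Apply $Y_{n-1}$ to the unit vector in the direction of its conjugated first row. This shows that $\theta\|Y_{n-1}\|^2$ dominates a Gamma variable of shape $\alpha=\theta(2n-3)$. The inequality $\Gamma(y+1)/\Gamma(y+1/2)>\sqrt{y+1/4}$ for $y>0$ \cite{Ker} then gives
\[
e\le\sqrt\theta\,\frac{\Gamma(\alpha-1/2)}{\Gamma(\alpha)}\le\sqrt{\frac{\theta}{\alpha-3/4}}\le\frac1{\sqrt{2n-9/2}}.\qedhere
\]
\end{proof}

\subsection{Upper Bound}\label{sec:Y3}
Here we use an exact solution of $\mathcal L\psi=1$ for the square case. It is constructed in Appendix~\ref{sec:kernels}.

\begin{lemma}\label{lem:psi}
There is a smooth function $\psi(\lambda,\nu)>0$ on $(0,\infty)^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $(\lambda a+n+\nu/\theta)\psi-\theta^{-1}\partial_\nu(a\psi)=1$.
\item $\lambda\psi$ is concave and increasing in $\lambda$. Moreover $\lambda a\psi\le1$, and $\lambda a\psi\to0$ as $\nu\to0$.
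\item $\int_0^\infty\lambda\psi\,d\nu\le h(\lambda/(n-1))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:Yup}]
Take $\chi=\lambda\psi$. Since $\ell\ge\theta^{-1}$, property (a) gives $\mathcal L\chi\ge\lambda$. By (a) and (b), Lemma~\ref{lem:idY} applies, and its last term integrates to zero. Since $\E\lambda(\nu)\le M_n$, Jensen's inequality and (c) give
\[
\E[\lambda(0)-\lambda(\infty)]\le\int_0^\infty\E\chi\,d\nu\le\int_0^\infty M_n\psi(M_n,\nu)\,d\nu\le h\big(M_n/(n-1)\big).
\]
Adding the two steps finishes the proof.
\end{proof}

\section{Hermitian Matrices}\label{sec:H}
We now prove the analogue of Proposition~\ref{prop:Y} for $H_n$. The identity is derived in Section~\ref{sec:H1}, its extra term is bounded in Section~\ref{sec:H2}, and the two are combined in Section~\ref{sec:H3}.

For $s\ge0$ and $x>0$, define
\begin{equation}\label{eq:phi}
\varphi(s,x)\coloneqq\theta\int_0^\infty(1+t)^{-\theta n}e^{-\theta(sxt+x^2(t+t^2/2))}\,dt,\qquad T(s)\coloneqq\int_0^\infty\varphi(s,x)\,dx.
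\end{equation}
Let $\omega_1$ and $\omega_n$ be the weights of the largest and smallest eigenvalues of $H_n$, and set
\begin{equation}\label{eq:R}
R_n\coloneqq\sqrt{\frac n{8\pi\theta}}\;\E\frac{\omega_1\omega_n}{(1-\omega_1)(1-\omega_n)}.
\end{equation}

\begin{proposition}\label{prop:H}
Let $X_n=H_n$ and $n\ge3$. Then
\begin{align}
m_n-m_{n-1}&\ge T(m_n)-R_n,\label{eq:Hlow}\\
M_n-M_{n-1}&\le2h\big(M_n/(n-1)\big).\label{eq:Hup}
\end{align}
\end{proposition}

The next lemma is proved in Appendix~\ref{sec:kernels}.

\begin{lemma}\label{lem:phi}
Let $n'=n-1/(2\theta)$. The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $(x^2+sx+n)\varphi-\theta^{-1}\partial_x(x\varphi)=1$.
\item $\varphi$ is convex and decreasing in $s$, and $s\varphi$ is concave and increasing in $s$.
\item $\varphi\le1/(x(x+s))$. Moreover $x\varphi$ is bounded, and $x\varphi\to0$ as $x\to0$.
\item $\displaystyle\tau(s,n')-\frac1{6\theta^2}\int_0^\infty\frac{dy}{(y^2+sy+n')^3}\le T(s)\le\tau(s,n')$.
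\end{enumerate}
\end{lemma}

\subsection{An Identity for Two Edges}\label{sec:H1}
Fix $n\ge3$ and write $H=H_n$. Let $H'$ be the minor obtained by deleting the first row and column, and let $\mu_j$ be its eigenvalues. For $x\ge0$, define
\[
u(x)\coloneqq\lambda_{\max}(H-xP),\qquad v(x)\coloneqq-\lambda_{\min}(H+xP).
\]
Let $\omega(x)$ and $\tw(x)$ be the weights of these two eigenvalues, so that $u'=-\omega$ and $v'=-\tw$. As $x\to\infty$, $u$ decreases to $\mu_{\max}$ and $v$ decreases to $-\mu_{\min}$. Hence $s(x)\coloneqq\max(u,v)$ decreases from $\|H\|$ to $\|H'\|$. Note that $u+v\ge\mu_{\max}-\mu_{\min}$, and the reciprocal of the right side is integrable because $n\ge3$.

Let $\eta$ be a nondecreasing $C^1$ function that vanishes on $(-\infty,0]$ and equals $1$ near $+\infty$. Below, $\eta$ and $\eta'$ are evaluated at $u-v$. On their support we have $u\ge v$, and hence $u>0$.

\begin{lemma}\label{lem:idH}
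Let $\chi(u,x)$ be $C^1$. Suppose that $\chi$ and $\partial_x\chi$ are bounded by a polynomial in $u\ge0$, locally uniformly in $x>0$. Then, for $x>0$,
\begin{multline}\label{eq:idH}
\E[\chi\eta]=\E\Big[\omega\eta\cdot\Big((x^2+ux+n)\chi-\frac1\theta\partial_x(x\chi)\Big)\Big]\\
+\frac1\theta\frac d{dx}\big(x\,\E[\omega\chi\eta]\big)+\frac{4x^2}{\theta}\,\E\Big[\frac{\chi\eta'\omega\tw}{u+v}\Big].
\end{multline}
\end{lemma}

\begin{proof}
The law of $K=H-xP$ has density $e^{-\theta xK_{11}-\theta x^2/2}$ with respect to that of $H$. Let $\lambda_j$ and $\omega_j$ denote, in this proof, the eigenvalues and weights of $K$. Thus $\lambda_1=u$ and $\omega_1=\omega$.

We first compute $Vv$. The number $z=-v$ is the smallest eigenvalue of $K+2xP$, so it solves
\[
G(z)\coloneqq\sum_j\frac{\omega_j}{z-\lambda_j}=\frac1{2x}.
\]
Since $dz/d(2x)=\tw$ at fixed $K$, we have $G'(z)=-1/(4x^2\tw)$. By \eqref{eq:V}, at fixed $z$,
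\[
VG=\omega\Big(\frac1{z-u}-G\Big)=-\omega\Big(\frac1{u+v}+\frac1{2x}\Big).
\]
Therefore
\[
Vv=\frac{VG}{G'(z)}=\omega\tw\Big(2x+\frac{4x^2}{u+v}\Big).
\]

Put $f=\chi\eta$, so that $Vf=-\chi\eta'\,Vv$. Lemma~\ref{lem:stein} gives
\[
\E f=\E[\omega f\cdot(x^2+ux+n)]-x\,\E[\omega f\cdot(K_{11}+x)]+\frac1\theta\E\Big[\chi\eta'\omega\tw\Big(2x+\frac{4x^2}{u+v}\Big)\Big].
\]
At fixed $K$ we have $\partial_xv=-2\tw$. Differentiating the density therefore gives
\[
\frac d{dx}\E[\omega f]=\E[\omega\eta\,\partial_x\chi]+2\,\E[\chi\eta'\omega\tw]-\theta\,\E[\omega f\cdot(K_{11}+x)].
\]
Now eliminate $\E[\omega f\cdot(K_{11}+x)]$. The two multiples of $x\,\E[\chi\eta'\omega\tw]$ cancel, and \eqref{eq:idH} follows.
\end{proof}

\subsection{The Tie Term}\label{sec:H2}
The last term of \eqref{eq:idH} will be controlled by a deterministic inequality. Put $r(x)\coloneqq(u+v)/2$.

\begin{lemma}\label{lem:tie}
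Almost surely,
\[
I\coloneqq\int_0^\infty\frac{x\,\omega\tw}{r\,(r+x)}\,dx\le\frac14\cdot\frac{\omega(0)\,\tw(0)}{(1-\omega(0))(1-\tw(0))}.
\]
\end{lemma}

\begin{proof}
Let $c_j>0$ be the squared moduli of the coordinates of $(H_{21},\dots,H_{n1})$ in an eigenbasis of $H'$. Put $\alpha_j=1/(u-\mu_j)$ and $\beta_j=1/(v+\mu_j)$, both positive. By the Schur complement formula,
\[
A\coloneqq u+x-H_{11}=\sum c_j\alpha_j,\qquad \tA\coloneqq v+x+H_{11}=\sum c_j\beta_j.
\]
Let $Z\coloneqq r+x=(A+\tA)/2$. We have $A'=1-\omega$ and $\tA'=1-\tw$. Differentiating the two equations shows that
\[
o\coloneqq\frac\omega{1-\omega}=\frac1{\sum c_j\alpha_j^2},\qquad \tilde o\coloneqq\frac{\tw}{1-\tw}=\frac1{\sum c_j\beta_j^2}.
\]
Let a subscript $0$ denote the value at $x=0$. The function $W\coloneqq A_0\tA_0/(A\tA)$ decreases from $1$ to $0$. We prove three inequalities.

First, $oA^2=(\sum c_j\alpha_j)^2/\sum c_j\alpha_j^2$. Its logarithmic derivative in $u$ is
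\[
2\,\frac{\sum c_j\alpha_j^3}{\sum c_j\alpha_j^2}-2\,\frac{\sum c_j\alpha_j^2}{\sum c_j\alpha_j},
\]
which is nonnegative by Cauchy--Schwarz. Since $u$ decreases in $x$, the quantity $oA^2$ is nonincreasing in $x$. The same holds for $\tilde o\tA^2$. Hence
\begin{equation}\label{eq:t1}
\omega\tw=o\,\tilde o\,A'\tA'\le o_0\tilde o_0\,W^2A'\tA'.
\end{equation}

Second, $\alpha_j+\beta_j=2r\alpha_j\beta_j$, so
\[
\frac{rA\tA}{Z}=\frac{\sum c_j\alpha_j\,\sum c_j\beta_j}{\sum c_j\alpha_j\beta_j}.
\]
The logarithmic derivative of the right side in $u$ is
\[
\frac{\sum c_j\alpha_j^2\beta_j}{\sum c_j\alpha_j\beta_j}-\frac{\sum c_j\alpha_j^2}{\sum c_j\alpha_j}.
\]
This is nonpositive by Chebyshev's sum inequality with weights $c_j\alpha_j$, because $(\alpha_j)$ and $(\beta_j)$ are oppositely ordered. The same holds for the derivative in $v$. So $rA\tA/Z$ is nondecreasing in $x$. Since $r_0=Z_0$, we get
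\begin{equation}\label{eq:t2}
r/Z\ge W,\qquad x/Z\le1-W.
\end{equation}

Third, $A\tA\le Z^2$ and $0<A'\tA'\le1$, so
\begin{equation}\label{eq:t3}
-\frac{W'}W=\frac{A'}A+\frac{\tA'}{\tA}\ge\frac{2\sqrt{A'\tA'}}{Z}\ge\frac{2A'\tA'}Z.
\end{equation}

Combining \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3}, we find
\[
\frac{x\,\omega\tw}{rZ}\le o_0\tilde o_0\,W(1-W)\frac{A'\tA'}{Z}\le\frac{o_0\tilde o_0}2(1-W)(-W').
\]
The right side integrates to $o_0\tilde o_0/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:H}}\label{sec:H3}
Write $H=H^\circ+\zeta\,\mathrm{Id}$ with $\tr H^\circ=0$. Then $\zeta$ is a centered Gaussian of variance $1/(\theta n)$, independent of $H^\circ$. Its density is at most $g\coloneqq\sqrt{\theta n/(2\pi)}$. The quantities $r,\omega,\tw$ and $u-v-2\zeta$ depend only on $H^\circ$. Consequently $\mathbb P(u=v)=0$ for each $x$, and
\begin{equation}\label{eq:trace}
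\E[\eta'(u-v)\mid H^\circ]\le g/2.
\end{equation}

Apply Lemma~\ref{lem:idH} with $\chi=\varphi(u,x)$ and integrate over $x\in(0,\infty)$. By Lemma~\ref{lem:phi}(a), the first term on the right is $\E[\omega\eta]$. By Lemma~\ref{lem:phi}(c), the second term integrates to zero. On the support of $\eta'$ we have $u\ge r$, so $\varphi\le1/(x(x+r))$ there. By \eqref{eq:trace} and Lemma~\ref{lem:tie}, the integral of the last term is at most
\[
\frac2\theta\,\E\int_0^\infty\frac{\eta'\,x\,\omega\tw}{r(r+x)}\,dx\le\frac g\theta\,\E I\le\frac{R_n}2.
\]

Now let $\eta$ increase to the indicator of $(0,\infty)$. The symmetry $H\mapsto-H$ exchanges $u$ and $v$. Adding the inequality to its mirror image gives
\[
\int_0^\infty\E\varphi(s(x),x)\,dx\le\int_0^\infty\E[-s'(x)]\,dx+R_n=m_n-m_{n-1}+R_n.
\]
Since $\E s(x)\le m_n$, Lemma~\ref{lem:phi}(b) and Jensen's inequality show that the left side is at least $T(m_n)$. This proves \eqref{eq:Hlow}.

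For \eqref{eq:Hup}, repeat the argument with $\chi=2u\,\varphi(u,x)$. The boundary terms again vanish by Lemma~\ref{lem:phi}(c). This time we discard the last term of \eqref{eq:idH}, which is nonnegative. By Lemma~\ref{lem:phi}(b),
\[
M_n-M_{n-1}=\int_0^\infty\E[-2ss']\,dx\le\int_0^\infty\E[2s\,\varphi(s,x)]\,dx\le2m_nT(m_n).
\]
Finally, $n'\ge n-1$ and $m_n^2\le M_n$. So Lemma~\ref{lem:phi}(d) and \eqref{eq:h} give $m_nT(m_n)\le h(M_n/(n-1))$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We prove (ii) first, since (i) depends on it. We need two explicit computations, whose proofs are postponed to Appendices~\ref{sec:dirint} and~\ref{sec:four}.

\begin{lemma}\label{lem:R}
For $n\ge3$, the quantity \eqref{eq:R} satisfies
\[
R_n\le\frac{4n+19}{8\sqrt{\pi n}\,(n^2-1)}\quad\textup{(GOE)},\qquad R_n\le\frac{\sqrt2}{3\sqrt{\pi n}\,(n-2)}\quad\textup{(GUE)}.
\]
\end{lemma}

\begin{lemma}\label{lem:four}
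For the GOE, $\displaystyle M_4=7+\frac8{3\pi}+\frac{64}{9\sqrt3}=11.954\ldots$
\end{lemma}

Throughout this section, $p=\sqrt{n-1}$, $q=\sqrt n$ and $D_n=4(n-1)-M_n$.

\subsection{Proof of Theorem~\ref{thm:main} (ii)}
For $n\ge3$, the bounds \eqref{eq:Yup}, \eqref{eq:Hup} and \eqref{eq:htan} give $M_n-M_{n-1}\le4-D_n/(3p^2)$. Equivalently,
\[
D_n\Big(1-\frac1{3(n-1)}\Big)\ge D_{n-1}.
\]
If $D_{n-1}>0$, it follows that
\[
D_n\ge D_{n-1}\Big(1+\frac1{3(n-1)}\Big)\ge D_{n-1}\Big(\frac n{n-1}\Big)^{1/3}.
\]
It remains to start the induction. For the GOE, $D_4>0$ by Lemma~\ref{lem:four}. For the other ensembles, $M_2<\E\tr X_2X_2^*=4$, so $D_2>0$.\qed

\subsection{Proof of Theorem~\ref{thm:main} (i)}
We claim that for $n\ge3$,
\begin{equation}\label{eq:gain}
m_n\le2p\quad\Longrightarrow\quad m_n-m_{n-1}\ge(1-L_n)/p,
\end{equation}
where $L_n$ is given in the following table and $\Delta_n=\frac13+\frac13p\,(2n-9/2)^{-1/2}$. The last two columns are rounded up.
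\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{lccc}
\toprule
& L_n & L_3 & 4L_4\\
\midrule
\text{Ginibre} & \dfrac{\Delta_n}{p^2+\Delta_n} & 0.265 & 0.706\\
\text{GOE} & \dfrac2{15p^4}+\dfrac{p\,(4n+19)}{8\sqrt{\pi n}\,(n^2-1)} & 0.257 & 0.630\\
\text{GUE} & \dfrac1{6p^2}+\dfrac1{30p^4}+\dfrac{\sqrt2\,p}{3\sqrt{\pi n}\,(n-2)} & 0.309 & 0.698\\
\bottomrule
\end{array}
\]
For Ginibre matrices, \eqref{eq:gain} follows from \eqref{eq:Ylow} and \eqref{eq:taulow}. For $H_n$ we use \eqref{eq:Hlow}, Lemma~\ref{lem:R} and $T(m_n)\ge T(2p)$. At $s=2p$, the polynomial $y^2+sy+n'$ equals $(y+p)^2$ for the GOE and $(y+p)^2+1/2$ for the GUE. So Lemma~\ref{lem:phi}(d) gives
\[
T(2p)\ge\frac1p-\frac2{15p^5}\quad\text{(GOE)},\qquad T(2p)\ge\frac1p-\frac1{6p^3}-\frac1{30p^5}\quad\text{(GUE)}.
\]
This proves \eqref{eq:gain}.

\emph{The case $n\ge4$.} In each row of the table, $nL_n$ is decreasing in $n$. For the first row this holds because $\Delta_n$ is decreasing and less than $1$. For the other two rows it holds term by term. Hence $L_n<3/(4n)$. On the other hand, $q^2-p^2=1$ gives
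\[
\frac1p-2p\Big(1-\frac pq\Big)=\frac1{np}\Big(1-\frac{p^2}{(p+q)^2}\Big)>\frac3{4np}.
\]
By (ii) we have $m_n\le\sqrt{M_n}<2p$. So \eqref{eq:gain} applies, and $m_n-m_{n-1}>2p(1-p/q)$. Therefore
\[
\frac{m_n}q-\frac{m_{n-1}}p>\frac1p\,(2p-m_n)\Big(1-\frac pq\Big)\ge\frac1p\cdot\frac{D_n}{4p}\cdot\frac1{2n}.
\]
By (ii), the right side is at least $cn^{-5/3}$. It remains to prove strict monotonicity at $n=2$ and $n=3$, after which we decrease $c$ if necessary.

\emph{The case $n=2$.} For Ginibre matrices, $m_2\ge\E\sqrt{|Y_{11}|^2+|Y_{12}|^2}>\sqrt2\,m_1$. For $H_2$, the norm is $|\tr H_2|/2$ plus the norm of the traceless part. This gives
\begin{align*}
m_2&=\sqrt{2/\pi}+\sqrt{\pi/2},& m_1&=2/\sqrt\pi&&\text{(GOE)},\\
m_2&=3/\sqrt\pi,& m_1&=\sqrt{2/\pi}&&\text{(GUE)}.
\end{align*}
In both cases $m_2>\sqrt2\,m_1$.

\emph{The case $n=3$.} We have $m_2<2.06$ for all four ensembles, by the values above and by (ii). Suppose that $m_3\le\sqrt{3/2}\,m_2$. Then $m_3<2\sqrt2$, and \eqref{eq:gain} gives $m_3-m_2\ge0.69/\sqrt2>0.48$. But the assumption also gives $m_3-m_2\le(\sqrt{3/2}-1)\,m_2<0.47$. This contradiction finishes the proof.\qed

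\appendix
\section{Explicit Integrals}\label{sec:app}

\subsection{Proofs of Lemmas~\ref{lem:psi} and~\ref{lem:phi}}\label{sec:kernels}
We use the following fact in both proofs. If a bounded function $k(t)$ decreases to zero on $[0,\infty)$, then
\begin{equation}\label{eq:concave}
z\int_0^\infty e^{-zt}k(t)\,dt=\int_0^\infty(1-e^{-zt})\,(-dk(t))
\end{equation}
is concave and increasing in $z\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
For $t>0$, put $\nu_1=\nu+t$ and $w=\log\dfrac{\nu_1(1+\nu)}{\nu(1+\nu_1)}$. Define
\[
\psi(\lambda,\nu)\coloneqq\frac\theta{a(\nu)}\int_0^\infty e^{-\theta\lambda t}\,e^{-\theta nw}\,\frac{1+\nu}{1+\nu_1}\,dt.
\]
The integrand equals $\exp\big(-\theta\int_\nu^{\nu_1}(\lambda a(y)+n+y/\theta)\,dy/a(y)\big)$. Differentiating $a\psi$ in $\nu$ gives (a). The factor $e^{-\theta nw}(1+\nu)/(1+\nu_1)$ decreases from $1$ to $0$ in $t$, and it tends to $0$ as $\nu\to0$. Together with \eqref{eq:concave}, this gives (b).

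For (c), fix $t$ and change variables from $\nu$ to $w$, which runs over $(0,\infty)$. We have
\[
\Big|\frac{dw}{d\nu}\Big|=\frac{t\,(1+\nu+\nu_1)}{a(\nu)a(\nu_1)},\qquad 1-e^{-w}=\frac t{\nu_1(1+\nu)},\qquad(1+\nu+\nu_1)^2=1+t^2+2t\coth\frac w2.
\]
Use $1-e^{-w}\ge we^{-w/2}$ and $\coth(w/2)\ge2/w$. With $n'=n-1/(2\theta)$, we obtain
\[
\int_0^\infty\psi\,d\nu=\theta\iint\frac{e^{-\theta(\lambda t+nw)}\,dw\,dt}{(1-e^{-w})\sqrt{1+t^2+2t\coth(w/2)}}\le\theta\iint\frac{e^{-\theta(\lambda t+n'w)}\,dw\,dt}{w\sqrt{1+4t/w}}.
\]
The substitution $t=w\,a(y)$ turns the right side into $\int_0^\infty dy/(n'+\lambda a(y))=h(\lambda/n')/\lambda$. Since $n'\ge n-1$, (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
The substitution $y=x(1+t)$ in \eqref{eq:phi} gives
\[
x\varphi=\theta\int_x^\infty(x/y)^{\theta n}e^{-\theta(s(y-x)+(y^2-x^2)/2)}\,dy.
\]
This yields (a) and the last two claims of (c). The first claim of (c) follows from \eqref{eq:phi} by dropping $(1+t)^{-\theta n}$ and $t^2/2$. Part (b) follows from \eqref{eq:phi} and \eqref{eq:concave}.

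For (d), substitute $1+t=e^w$ and $x=ye^{-w/2}$. Then
\[
T(s)=\theta\iint\exp\big(-\theta\,[\,n'w+2sy\sinh(w/2)+y^2\sinh w\,]\big)\,dw\,dy.
\]
The upper bound follows from $\sinh z\ge z$. For the lower bound, replace $y$ by $y\sqrt{w/\sinh w}$. Since $4\sinh^2(w/2)/\sinh w=2\tanh(w/2)\le w$, the bracket becomes at most $w(n'+sy+y^2)$. The Jacobian satisfies $\sqrt{w/\sinh w}\ge e^{-w^2/12}\ge1-w^2/12$. Integrating in $w$ gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:R}}\label{sec:dirint}
Let $J=\omega_1\omega_n/((1-\omega_1)(1-\omega_n))$.

In the real case, write $(\omega_1,\omega_n)=(1-\rho^2)(\cos^2\vartheta,\sin^2\vartheta)$. Then $\vartheta$ is uniform, and $\rho$ is independent of $\vartheta$ with density $(n-2)\rho^{n-3}$ on $(0,1)$. We have
\[
J=1-\frac{\rho^2}{\rho^2+\frac14(1-\rho^2)^2\sin^22\vartheta},\qquad \E[J\mid\rho]=1-\frac{2\rho}{1+\rho^2}=\frac{(1-\rho)^2}{1+\rho^2}.
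\]
Since $(9-5\rho)(1+\rho^2)-8=(1-\rho)(1-4\rho+5\rho^2)\ge0$, it follows that
\[
\E J\le\frac18\,\E\big[(9-5\rho)(1-\rho)^2\big]=\frac{4n+19}{4n(n^2-1)}.
\]

In the complex case, $\E[\omega_1^i\omega_n^j]=\binom{i+j}{i}^{-1}\E[\omega_1^{i+j}]$. Moreover, $\sum_{i=1}^{k-1}\binom ki^{-1}\le2/3$ for all $k\ge2$. Indeed, this is checked directly for $k\le5$, and for $k\ge6$ the sum is at most $2/k+(k-3)/\binom k2<4/k$. Expanding $J$ in a power series, we get
\[
\E J\le\frac23\,\E\frac{\omega_1^2}{1-\omega_1}=\frac4{3n(n-2)}.
\]
Inserting these two bounds into \eqref{eq:R} proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:four}}\label{sec:four}
Let $4t_1>4t_2>4t_3>4t_4$ be the squared singular values of the real matrix $H_4$. Bornemann and La Croix \cite[Section 2]{BL} computed the joint density of the singular values of the GOE. In our normalization, their formula says that $(t_1,\dots,t_4)$ has density proportional to
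\[
(t_1-t_3)(t_2-t_4)(t_2t_4)^{-1/2}e^{-t_1-t_2-t_3-t_4}.
\]
Fix $t_2=y$ and $t_4=z$. Over the region $t_1>y>t_3>z$,
\begin{align*}
\iint(t_1-t_3)e^{-t_1-t_3}\,dt_1dt_3&=(y-z)e^{-y-z},\\
\iint t_1(t_1-t_3)e^{-t_1-t_3}\,dt_1dt_3&=\big((y+1)(y-z)+1\big)e^{-y-z}-e^{-2y}.
\end{align*}
Put $y=\rho(1+\cos\vartheta)/2$ and $z=\rho(1-\cos\vartheta)/2$, with $\rho>0$ and $0<\vartheta<\pi/2$. Then $(yz)^{-1/2}dy\,dz=d\rho\,d\vartheta$. The total mass is
\[
\iint\rho^2\cos^2\vartheta\,e^{-2\rho}\,d\rho\,d\vartheta=\frac\pi{16}.
\]
The integral of $t_1$ is
\begin{multline*}
\iint\Big(\big((y+1)\rho^2\cos^2\vartheta+\rho\cos\vartheta\big)e^{-2\rho}-\rho\cos\vartheta\,e^{-\rho(2+\cos\vartheta)}\Big)d\rho\,d\vartheta\\
=\Big(\frac{7\pi}{64}+\frac18\Big)+\frac14-\int_0^{\pi/2}\frac{\cos\vartheta\,d\vartheta}{(2+\cos\vartheta)^2}.
\end{multline*}
The last integral equals $\frac13-\frac\pi{9\sqrt3}$. Hence
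\[
M_4=4\,\E t_1=\frac{64}\pi\Big(\frac{7\pi}{64}+\frac1{24}+\frac\pi{9\sqrt3}\Big)=7+\frac8{3\pi}+\frac{64}{9\sqrt3}.
\]
This finishes the proof.\qed

\end{document}
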